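\documentclass[10pt,a4paper]{article}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\tm}{time}

\title{Pachner distance is hard even for spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, for every $d\geq 3$, it is NP-hard to compute the least number of
Pachner moves that turn a given triangulated $d$-sphere into the boundary of a
simplex. For $d=3$ this answers a question of Tillmann and Tsvietkova. It is
already NP-complete to decide whether a triangulated $3$-sphere can be simplified
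to the boundary of a simplex by $3$--$2$ and $4$--$1$ moves alone. We also show
that the distance from a triangulation with $N$ tetrahedra to any fixed
triangulation of a closed $3$-manifold is NP-hard to approximate with additive
error below $N^{1-\varepsilon}$. The results hold whether or not the intermediate
triangulations are required to be simplicial complexes. The proof carries the
thick houses that Pat\'ak and Tancer used for shellability of balls over to
Pachner moves.
\end{abstract}
\bigskip

{\bf Keywords:} Pachner moves, bistellar flips, NP-hard, shellability,
$3$-sphere, $3$-manifolds
\bigskip

\tableofcontents

\section{Introduction}
\label{s:intro}

A \emph{Pachner move}, or bistellar flip, changes a triangulation of a closed
$d$-manifold by replacing a ball of the form $\alpha*\partial\beta$ with the ball
$\partial\alpha*\beta$. Here $\alpha$ and $\beta$ are disjoint simplices with
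$d+2$ vertices in total. In dimension $3$ these are the $1$--$4$, $2$--$3$,
$3$--$2$ and $4$--$1$ moves, named after the numbers of tetrahedra before and
after the move. Pachner~\cite{pachner} proved that any two triangulations of the
same closed PL manifold are related by such moves. The least number of moves
needed, with triangulations taken up to isomorphism, is their \emph{Pachner
distance}. It comes in two versions. In the \emph{simplicial} one, every
triangulation on the way must be a simplicial complex. In the \emph{generalized}
one, usual in low-dimensional topology, simplices may be glued more freely; see
Section~\ref{s:prelim}.

The distance from a $d$-sphere to the boundary $\partial\Delta^{d+1}$ of a simplex
is of special interest, because a sequence of moves certifies that we have a
sphere. Mijatovi\'c~\cite{mijatovic} bounded this distance for $d=3$ and thereby
obtained a recognition algorithm. Searching for such sequences is also a standard
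way to simplify and recognize manifolds in practice~\cite{bjorner-lutz,burton}.

From the computational point of view, the analogous distances are known to be hard
in several neighboring settings. It is NP-hard to count the Reidemeister moves
between two link diagrams~\cite{koenig-tsvietkova,dmrst}, even if one of them is
the trivial diagram of the unknot~\cite{dmrst}. The flip distance is NP-hard for
planar point sets~\cite{lubiw-pathak,pilz} and, by a recent result of
Dorfer~\cite{dorfer}, for convex polygons. For $3$-manifolds, Tillmann and
Tsvietkova~\cite{tillmann-tsvietkova} proved NP-hardness for two generalized
triangulations of the $3$-sphere when Pachner moves are supplemented with certain
edge collapses and their inverses. The shortest sequences in their positive
instances consist of these extra moves. They ask whether the problem is NP-hard
for Pachner moves alone~\cite[Question~3]{tillmann-tsvietkova}. We show that it
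is, even with a fixed target, and in every dimension from $3$ on.

For $d\geq 3$, call a move a \emph{reduction} if it deletes a vertex or an edge,
and an \emph{expansion} if it is the inverse of a reduction. For $d=3$ the
reductions are the $3$--$2$ and $4$--$1$ moves. We say that $T$ \emph{reduces} to
$T'$ if some sequence of reductions leads from $T$ to $T'$.

\begin{theorem}
\label{t:main}
Let $d\geq 3$.
\begin{enumerate}[(i)]
\item It is NP-complete to decide whether a given simplicial $d$-sphere reduces
to $\partial\Delta^{d+1}$.
\item Given a simplicial $d$-sphere $S$ and an integer $k$, it is NP-hard to
decide whether the Pachner distance from $S$ to $\partial\Delta^{d+1}$ is at most
$k$. This holds for the simplicial as well as for the generalized distance.
\end{enumerate}
\end{theorem}

All our instances are PL spheres, so the hardness does not come from sphere
recognition. The spheres that reduce to $\partial\Delta^{d+1}$ are the
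\emph{$2$-stellated} spheres of Bagchi and Datta~\cite{bagchi-datta}, and part~(i)
determines the complexity of recognizing them.

\paragraph{Relations to simplification of $3$-manifolds.}
Simplification heuristics prefer moves that decrease the number of tetrahedra and
resort to other moves when they get stuck. He and Lunel~\cite{he-lunel} have
recently found triangulations of the $3$-sphere that defeat the heuristics of the
software Regina. Our second result says that, unless $\mathrm{P}=\mathrm{NP}$,
every polynomial time method has to use many expansions on some inputs that need
none.

\begin{theorem}
\label{t:gap}
Fix $\varepsilon>0$ and a simplicial triangulation $T_0$ of a closed connected
$3$-manifold $M$. Given a simplicial triangulation $T$ of $M$ with $N$ tetrahedra,
it is NP-hard to distinguish between the following two cases.
\begin{enumerate}[(a)]
\item $T$ reduces to $T_0$ through simplicial complexes.
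\item Every sequence of generalized moves from $T$ to $T_0$ contains at least
$N^{1-\varepsilon}$ expansions.
\end{enumerate}
In particular, it is NP-hard to approximate either version of the Pachner distance
from $T$ to $T_0$ with additive error below $N^{1-\varepsilon}$.
\end{theorem}

Our proof uses $4$--$1$ moves in an essential way. It therefore does not cover the
distance between one-vertex triangulations under $2$--$3$ and $3$--$2$ moves only.

\paragraph{Proof method and related results.}
The starting point is the theorem of Pat\'ak and Tancer~\cite{patak-tancer} that
shellability is NP-hard for $3$-balls. They thicken a variant of Bing's house to a
ball whose dismantling can begin in only one place. Such houses, laid on a
template, act as one-way wires. They lead from variable gadgets to clause gadgets,
and from there to blockers that keep the variable gadgets from releasing both
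truth values. Houses and blockers go back to the work on collapsibility by
Malgouyres and Franc\'es~\cite{malgouyres-frances} and by Tancer~\cite{tancer};
see also~\cite{gpptw,sgw}. We follow this plan.

The link to our problem is the well-known fact that a shelling of a $4$-ball
induces Pachner moves on its boundary~\cite{pachner}. If the ball has no interior
vertices or edges, then these moves are expansions~\cite{bagchi-datta}, and a
count of vertices and edges shows that they form a shortest sequence. We thus ask
whether an obvious lower bound on the distance is attained. A similar comparison
with an obvious bound is used for Reidemeister moves in~\cite{dmrst}.

The result of~\cite{patak-tancer} cannot simply be quoted, for two reasons. The
cone over their ball has interior edges, because their variable gadgets have
interior vertices. More seriously, reductions of a $3$-sphere need not follow any
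prescribed $4$-ball. We therefore need new gadgets. Our house is assembled from
four suspended disks, so that all of its edges but one lie in at least four of its
own triangles. It can then be entered only at the exceptional edge, whatever has
happened around it. Our variable gadget does allow both truth values to be
released. Doing so too early, however, seals off a piece of the triangulation,
which then stays stuck until everything else is gone.

\paragraph{Organization.}
Section~\ref{s:gadgets} describes the gadgets and Section~\ref{s:construction}
builds a $3$-sphere from a formula. The two implications are proved in
Sections~\ref{s:sat} and~\ref{s:unsat}. Theorem~\ref{t:main} is deduced in
Section~\ref{s:dimensions} and Theorem~\ref{t:gap} in Section~\ref{s:gap}.

\section{Preliminaries}
\label{s:prelim}

\paragraph{Complexes and moves.}
All manifolds, balls and spheres are PL, and $d\geq 3$. We write simplices by
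listing their vertices, and we identify a pure complex with its set of facets. The
symbols $*$ and $\lk$ denote the join and the link.

A \emph{simplicial move} $(\alpha,\beta)$ in a simplicial $d$-manifold $T$
requires that $\lk(\alpha)=\partial\beta$ and that $\beta$ is not a face of $T$. A
\emph{generalized triangulation} of a closed manifold is obtained from disjoint
$d$-simplices by gluing their $(d-1)$-faces affinely in pairs. A \emph{generalized
move} applies to any copy of $\alpha*\partial\beta$ with embedded interior. The
boundary of the copy may have identifications, and there is no condition on
$\beta$.

In both cases the move deletes the faces of $\alpha*\partial\beta$ containing
$\alpha$, creates the faces of $\partial\alpha*\beta$ containing $\beta$, and
keeps all other faces. The set $\alpha\cup\beta$ is the \emph{support} of the
move, and the move \emph{involves} the vertices in it. The reductions are the
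moves with $|\alpha|\leq 2$ and the expansions are those with $|\beta|\leq 2$.

Let $\mu(T)=f_1(T)-d\cdot f_0(T)$, where $f_0$ and $f_1$ count vertices and edges.
An expansion creates either one edge, or one vertex and $d+1$ edges. So it raises
$\mu$ by one, and a reduction lowers $\mu$ by one. The other moves, which exist
only for $d\geq4$, do not change $\mu$. This gives the following standard bound.

\begin{observation}
\label{o:count}
A sequence of generalized moves from $T$ to $T'$ has length at least
$\mu(T)-\mu(T')$, with equality if and only if it consists of reductions. If $d=3$
and the sequence contains $j$ expansions, then its length is $\mu(T)-\mu(T')+2j$.
\qed
\end{observation}

The next lemma allows us to treat the two versions of the distance together.

\begin{lemma}
\label{l:simplicial}
Consider a sequence of generalized moves from $T$ to $T'$, where $T$ and $T'$ are
simplicial. Let $V$ be a set of vertices of $T$ such that every move involving a
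vertex of $V$ is a reduction. Then, at every stage, the faces with all vertices in
$V$ form a simplicial complex. In particular, a sequence of generalized reductions
from $T$ to $T'$ consists of simplicial moves.
\end{lemma}

\begin{proof}
Reductions create no edges, so every edge with an endpoint in $V$ is an edge of
$T$. Hence there are never loops or parallel edges on $V$, and every face with all
vertices in $V$ has distinct vertices.

Suppose that at some stage two different such faces have the same vertices. Then
they have dimension at least $2$ and they have the same edges. As $T'$ is
simplicial, one of them is deleted later. The first move that deletes one of them
is a reduction $(\alpha,\beta)$. It deletes an edge of that face, and so it deletes
both faces. Thus they correspond to two different subsets of $\alpha\cup\beta$,
which means that two vertices of $\alpha*\partial\beta$ are identified with the
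same vertex of $V$. Since $|\beta|\geq 3$, any two vertices of
$\alpha*\partial\beta$ span an edge. We obtain a loop, a contradiction.

For the last statement, let $V$ consist of all vertices. All stages are then
simplicial. In each move, $\beta$ was not a face before, as otherwise it would be
doubled.
\end{proof}

\paragraph{Expansions and shellings.}
Call a simplicial $(d+1)$-ball \emph{thin} if all its vertices and edges lie in its
boundary. The following lemma is known~\cite{bagchi-datta}. We use that two balls
glued along a common ball of codimension one in their boundaries form a
ball~\cite[Corollary~3.16]{rourke-sanderson}.

\begin{lemma}
\label{l:thin}
Let $W$ be a thin ball and let $(\alpha,\beta)$ be a simplicial expansion of
$\partial W$. Adding the facet $\alpha\cup\beta$ to $W$ gives a thin ball whose
boundary is the result of the expansion.
\end{lemma}

\begin{proof}
As $|\beta|\leq2$ and $\beta\notin\partial W$, we have $\beta\notin W$. So the new
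facet meets $W$ exactly in the $d$-ball $\alpha*\partial\beta\subseteq\partial W$.
The faces that become interior contain $\alpha$, and $|\alpha|\geq 3$.
\end{proof}

From now until Section~\ref{s:dimensions} we have $d=3$. Nearly all our expansions
come from the following operation.

\begin{lemma}
\label{l:sweep}
Let $D$ be a triangulated disk whose boundary is split into two paths $L$ and $L'$
with the same two endpoints. Let $a,b$ be two further vertices. Then the ball
\[
(a*D)\cup(b*D)\cup(ab*L')
\]
arises from the ball $ab*L$ by expansions whose supports are the sets $ab\cup t$
for the triangles $t$ of $D$. If $ab*L$ is a subcomplex of a simplicial
$3$-manifold $T$, and no vertex or edge of $D$ outside $L$ belongs to $T$, then
these are simplicial moves in $T$.
\end{lemma}

\begin{proof}
Attach to $D$ a cone over $L$ with a new apex. This gives a disk. Every shelling of
a subdisk of a triangulated disk extends to a shelling of the whole
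disk~\cite{danaraj-klee}. So we can start with the cone and add the triangles of
$D$ one by one, each meeting the preceding ones in one edge or in two edges. In
this process a path moves from $L$ to $L'$. A step of the first kind replaces an
edge $xy$ of the path with two edges through a new vertex; we perform the
$1$--$4$ move on $abxy$. A step of the second kind replaces $xy$ and $yz$ with
$xz$; we perform the $2$--$3$ move on $abxy$ and $abyz$. In each move, $\beta$ is
a vertex or an edge of $D$ outside $L$ that has not appeared before.
\end{proof}

We call this operation \emph{sweeping $D$ from $L$ with axis $ab$}.

\paragraph{Secured edges.}
The triangles and edges of a set $X$ of tetrahedra are the triangles and edges of
its members. We say that $X$ \emph{secures} an edge if the edge lies in at least
four triangles of $X$. A look at the $3$--$2$ and $4$--$1$ moves gives the
following.

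\begin{observation}
\label{o:secured}
A reduction that deletes a tetrahedron deletes one of its edges. Every edge deleted
by a reduction lies in exactly three triangles, and any two of these lie in a common
tetrahedron. In particular, a reduction applied to a triangulation containing $X$
does not delete an edge secured by $X$. \qed
\end{observation}

\section{Gadgets}
\label{s:gadgets}

In this section $T$ is a closed simplicial $3$-manifold and all moves are
simplicial.

\subsection{Panel}

Call a triangulated disk \emph{good} if every vertex has at least four neighbors
and no interior edge joins two boundary vertices. The \emph{standard disk} on a
cycle $v_0,\dots,v_k$ has new vertices $r_0,\dots,r_k$ and triangles
$v_iv_{i+1}r_i$ and $v_ir_{i-1}r_i$, with indices modulo $k+1$. The cycle
$r_0,\dots,r_k$ is filled by one triangle if $k=2$, and by a cone with a new apex
if $k\geq3$. We call $r_i$ the vertex \emph{over} $v_iv_{i+1}$. The standard disk
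is good.

A \emph{panel} is a complex $(a*D)\cup(b*D)$ with $D$ good. For a vertex $v$ of
$D$, each of the edges $av$ and $bv$ lies in as many triangles of the panel as $v$
has neighbors in $D$. An interior edge of $D$ lies in four. Hence:
\begin{enumerate}
\item[(P1)] A panel secures all its edges except those of $\partial D$.
\end{enumerate}

Now let $L=(v_0,\dots,v_k)$ be a path in $\lk(ab)$ whose ends are not adjacent in
$T$. To \emph{build a panel over $L$} with axis $ab$ means to sweep, from $L$, a
good disk with new interior vertices that is bounded by $L$ and by the \emph{chord}
$v_0v_k$. We take the standard disk unless stated otherwise. Thus $ab*L$ is
replaced with the panel and the tetrahedron $abv_0v_k$, and the only triangles
that disappear are $abv_i$ for $0<i<k$. If $R$ is a set of tetrahedra containing
$ab*L$, and the operation turns it into $R'$, then:
\begin{enumerate}
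\item[(P2)] Each edge of $L$ lies in one more triangle of $R'$ than of $R$. The
chord lies in exactly three triangles of $R'$.
\item[(P3)] Each edge other than the axis that is secured by $R$ is secured by
$R'$.
\end{enumerate}
For (P3), note that an edge other than $ab$ that loses a triangle is some $av_i$
or $bv_i$, and then (P1) applies.

\subsection{House and wire}

The following object takes the place of the thick 1-house of~\cite{patak-tancer}.

\begin{definition}
Let $C$ be a set of tetrahedra of $T$, and let $t$ be a triangle lying in exactly
one of them. Let $Y$ be a set of tetrahedra obtained from $C$ by expansions that
leave the other tetrahedra of $T$ unchanged. We call $Y$ a \emph{wire} over $C$
with \emph{door} $t$ if the following holds.
\begin{enumerate}
\item[(W1)] $Y$ contains a tetrahedron $\eta=t\cup\{w\}$, the \emph{head}. Its
vertex $w$, the \emph{anchor}, is new, and the only vertices of $T$ adjacent to
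$w$ are those of $t$.
\item[(W2)] The \emph{body} $Y\setminus\{\eta\}$ secures all edges of $Y$ except
one edge of $\eta$ containing $w$, the \emph{tip}. The tip lies in exactly three
triangles of the body, two of which are faces of $\eta$.
\end{enumerate}
\end{definition}

Expansions delete no edges, so the body secures every edge of $C$. As the anchor is
new, its link in $Y$ is a $2$-sphere. We first construct a wire over two
tetrahedra, which we call a \emph{house}.

\begin{lemma}
\label{l:house}
Let $abxy$ and $abyz$ be two tetrahedra of $T$ such that $x$ and $z$ are not
adjacent. Then there is a wire of constant size over them with door $abz$. Its only
new edge joining two vertices of $T$ is $xz$.
\end{lemma}

\begin{proof}
We build four panels according to the table below. Throughout, $R$ is the current
triangulation of the union of the two tetrahedra. The last column lists the edges
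of $R$ that may fail to be secured by $R$ after the step.
\begin{center}
\begin{tabular}{cclcl}
step & axis & path & chord & possibly not secured\\
\hline
1 & $ab$ & $x,y,z$ & $xz$ & $ab,\ xy,\ yz,\ xz$\\
2 & $ap$ & $x,y,q$ & $xq$ & $ab,\ yz,\ xz,\ ap,\ xq$\\
3 & $aq$ & $p,x,c,c',y,z$ & $pz$ & $ab,\ xz,\ aq,\ pz$\\
4 & $az$ & $w,p,q,r,x,b$ & $wb$ & $az,\ wb$
\end{tabular}
\end{center}
By (P1) and (P3), only the axis and the chord can enter the list in a step. We now
name the vertices, check that the steps are possible, and account for the edges
that leave the list.

In the first disk, let $p,q,r$ be the vertices over $xy$, $yz$, $zx$. The first
line follows from (P1). Each of $xy$, $yz$, $xz$ now lies in three triangles of $R$.

The link of $ap$ is now the cycle $x,y,q,r$, and $q$ is not adjacent to $x$. So the
second step is possible. It secures $xy$ by (P2). In the second disk, let $c$ and
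$c'$ be the vertices over $xq$ and $qy$.

The link of $aq$ is now the cycle $p,x,c,c',y,z,r$, and $p$ is not adjacent to $z$.
So the third step is possible. Here we modify the standard disk by subdividing the
edge that joins the two interior neighbors of $z$. The disk remains good, and the
neighbors of $z$ in it form a path $y,h,h',w,p$. This step secures $ap$ and $xq$ by
(P1), and $yz$ by (P2).

The link of $az$ in $R$ is now the path $y,h,h',w,p,q,r,x,b$, and $w$ is not
adjacent to $b$. So the fourth step is possible. It secures $ab$, $aq$, $xz$ and
$pz$ by (P1), and it creates the tetrahedron $\eta=abzw$.

Let $Y$ be the final $R$. The vertices of $T$ adjacent to $w$ are $a$, $b$ and $z$,
which gives (W1). The only triangle of $Y$ that is not a triangle of the body is
$abz$. Its edges $ab$ and $bz$ are secured by the fourth panel. Its edge $az$ lies
in the four triangles $azy$, $azh$, $azh'$ and $azw$. Thus the body secures every
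edge of $Y$ except $wb$. This edge lies in $awb$, in $zwb$, and in one triangle of
the fourth disk, which gives (W2). Every new edge other than $xz$ contains a new
vertex.
\end{proof}

A \emph{corridor} is a sequence $\sigma_0,\dots,\sigma_k$ of distinct tetrahedra,
$k\geq1$, in which consecutive members share a triangle. Its \emph{initial pair}
consists of the vertices $\sigma_0\setminus\sigma_1$ and
$\sigma_1\setminus\sigma_0$. Non-consecutive members may meet in any way.

\begin{lemma}
\label{l:wire}
Let $\sigma_0,\dots,\sigma_k$ be a corridor in $T$ whose initial pair is not an
edge. Let $t$ be a triangle of $\sigma_k$ that lies in no other $\sigma_i$. Then
there is a wire of size $O(k)$ over the corridor with door $t$. Its only new edge
joining two vertices of $T$ is the initial pair.
\end{lemma}

\begin{proof}
Put $t_i=\sigma_i\cap\sigma_{i+1}$ for $i<k$, and $t_k=t$. Build a house over
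$\sigma_0$ and $\sigma_1$ with door $t_1$. For $i=2,\dots,k$, build a house over
the head of the previous house and $\sigma_i$, with door $t_i$. This is possible
because, by (W1), the previous anchor is not adjacent to the vertex
$\sigma_i\setminus t_{i-1}$.

The result consists of the bodies of all the houses and the last head. The tip of
any house but the last is an edge of its head, so the body of the next house
secures it. Hence (W1) and (W2) hold with the head and the tip of the last house.
The remaining statements follow from Lemma~\ref{l:house}.
\end{proof}

\subsection{Plug}

The \emph{plug} is the ball $H$ of the following lemma. It will be the core of the
variable gadget.

\begin{lemma}
\label{l:plug}
There is a thin $4$-ball $H$ whose boundary $\Sigma$ consists of three tetrahedra
\[
\tau=abuu',\qquad \rho=abuy,\qquad \rho'=abu'y
\]
and a set $Z$ of further tetrahedra, with the following properties.
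\begin{enumerate}[(i)]
\item $Z$ has more than five vertices and secures all its edges except $uu'$. This
edge lies in exactly three triangles of $Z$, namely $auu'$, $buu'$ and one that
does not contain $y$.
\item The ball $\Sigma\setminus\{\rho'\}$ arises from the single tetrahedron
$\rho'$ by expansions whose supports are facets of $H$. The same holds with $\rho$
in place of $\rho'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D$ be the standard disk on a cycle $u,y,u',v$, with $r_0,r_1,r_2,r_3$ over
$uy$, $yu'$, $u'v$, $vu$. Start with the thin ball $ab*D$. Its boundary is
$(a*D)\cup(b*D)\cup(ab*\partial D)$, and it secures all its edges except the four
edges of $\partial D$. These four are edges of the corridor
\[
auyr_0,\ \ ayr_0r_1,\ \ ayu'r_1,\ \ au'r_1r_2,\ \ au'vr_2,\ \ avr_2r_3,\ \
avur_3,\ \ abvu .
\]
The initial pair $u,r_1$ is not an edge. Build a wire over this corridor with door
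$abv$, and let $w$ be its anchor. Edges outside the corridor keep all their
triangles. So the sphere now secures all its edges except the tip, which is one of
$wa$, $wb$, $wv$.

The link of $ab$ is now a cycle $y,u',v,w,\dots,u$, and $u$ is not adjacent to
$u'$. Build a panel with axis $ab$ over the path $u',v,w,\dots,u$. This secures the
tip by (P1) or (P2). Let $\Sigma$ be the resulting sphere. Let $H$ consist of
$ab*D$ and the supports of all the expansions used. By Lemma~\ref{l:thin}, $H$ is a
thin ball with boundary $\Sigma$. The tetrahedra of $\Sigma$ containing $ab$ are
$\tau$, $\rho$ and $\rho'$, and $\Sigma$ secures all its edges except $ab$ and
$uu'$.

The only triangles of $\Sigma$ that are not triangles of $Z$ are $abu$, $abu'$ and
$aby$. The edges $au$, $bu$, $au'$, $bu'$ are secured by the last panel, and $by$
lies in four triangles of $b*D$. The edge $ay$ lies in four triangles of the body of
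the wire. None of these is $aby$, so they all survive in $Z$. Finally, the third
triangle at $uu'$ has an interior vertex of the last disk as its third vertex. This
proves~(i).

For (ii), start with $\rho'$ and sweep $D$ from the edge $u'y$ with axis $ab$. This
gives $\partial(ab*D)$ without $\rho'$. Then build the wire and the last panel,
which do not use $\rho'$. The same argument works for $\rho$.
\end{proof}

\section{The construction}
\label{s:construction}

Let $\phi$ be a CNF formula with clauses $\kappa_1,\dots,\kappa_m$, each with three
literals, repetitions allowed. We assume that $\phi$ is the conjunction of
\emph{two copies} of one formula on disjoint sets of variables. Satisfiability
remains NP-hard under this assumption. We build a thin $4$-ball $W_\phi$ and the
$3$-sphere $S_\phi=\partial W_\phi$. The names of vertices below are local to each
gadget, except for $n$ and $s$.

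\subsection{The circuit}

A \emph{gate} has a first input, a second input, and possibly a third input. It is
true if at least one of the first two inputs is true and the third input, if
present, is true. For each clause $\kappa_j$ we take two gates $A_j$ and $B_j$. The
inputs of $A_j$ are the first two literals of $\kappa_j$. The first two inputs of
$B_j$ are $A_j$ and the last literal of $\kappa_j$. For $j>1$, the third input of
$B_j$ is $B_{j-1}$. Thus $B_m$ computes $\phi$.

A \emph{signal} is a literal (a variable or its negation) or a gate. Each signal
will have one wire. The wire of $B_m$ is called the \emph{blocker}.

\subsection{The template}

Let $D$ be a straight-line triangulation of a square, to be specified in
Subsection~\ref{ss:corridors}. Let $n$ and $s$ be two more vertices. The
\emph{template} is the boundary of the thin ball $ns*D$. It consists of the two
\emph{layers} $n*D$ and $s*D$, and of the \emph{outer} tetrahedra in
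$ns*\partial D$. The interior of the square will contain the following pairwise
disjoint convex polygons, called \emph{patches}, as subcomplexes of $D$:
\begin{itemize}
\item for each variable, a quadrilateral $b,g,c,g'$ with the diagonal $bc$;
\item for each gate, a hexagon $b,a',a,e,c,c'$ with the diagonals $ba$, $bc$, $ac$;
\item for each signal that is not a third input, a quadrilateral with one
diagonal, its \emph{start patch}.
\end{itemize}

\subsection{The variable gadget}
\label{ss:variable}

The gadget of a variable $\xi$ is built on its patch in two stages.

In the \emph{first stage} we take new vertices $u,u'$ and the disk $E$ formed by
the triangles $gcu$, $ucu'$ and $u'cg'$. We sweep $E$ from the path $g,c,g'$ with
axis $nb$. This replaces $nbgc$ and $nbcg'$ with $n*E$, $b*E$, and the tetrahedra
$nbgu$, $\tau=nbuu'$ and $nbu'g'$.

The \emph{second stage} comes after the wires of $\xi$ and $\neg\xi$ have been
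built. Their doors will be $nbu$ and $nbu'$; let $w$ and $w'$ be their anchors. We
glue a copy of the plug to the current $4$-ball along $\tau$. The vertex $n$ plays
the role of $a$, and all vertices of the plug outside $\tau$ are new. On the
boundary, $\tau$ is replaced with a copy $Z_\xi$ of $Z$ and the tetrahedra
$\rho=nbuy$ and $\rho'=nbu'y$. Then we perform the $2$--$3$ move on $nbuw$ and
$\rho$, which creates the edge $wy$, and the $2$--$3$ move on $nbu'w'$ and $\rho'$,
which creates $w'y$. We write $\Sigma_\xi$ for the boundary of this copy of the
plug.

\subsection{The gate gadget}
\label{ss:gate}

The gadget of a gate is built right after the wire of that gate. The door of this
wire will be the triangle $abc$ of the patch, reached from the layer $s*D$. Let $w$
be its anchor. By (W1), $w$ is not adjacent to $n$.

Perform the $2$--$3$ move on $abcw$ and $nabc$. It creates $nwab$, $nwbc$ and
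$nwac$, so the link of $nb$ now contains the path $a',a,w,c,c'$. Take a new vertex
$u$, and let $Q$ be the standard disk on the cycle $a,w,c,u$. Sweep the disk
$Q\cup\{a'au,\ c'cu\}$ from that path with axis $nb$. The gadget now consists of
the panel
\[
P=(n*Q)\cup(b*Q)
\]
and the seven tetrahedra $nwac$, $na'au$, $ba'au$, $nba'u$, $nc'cu$, $bc'cu$,
$nbc'u$. The panel $P$ can be entered at either of the edges $au$ and $cu$. It
plays the role of the turbine in~\cite{sgw,patak-tancer}.

\subsection{The corridors}
\label{ss:corridors}

The corridor of each signal contains some of the \emph{passages} in
Table~\ref{t:passages}. It begins with the third-input passage if the signal is a
third input, and on its start patch otherwise. Next it runs through one passage for
each use of the signal as a first or second input, in any order. The corridor of the
blocker instead runs through the blocker passage of every variable. Finally, the
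corridor ends at the gadget of the signal itself.

\begin{table}[ht]
\centering
\begin{tabular}{llll}
passage & entered through & tetrahedra & left through\\
\hline
start patch $\{t,t'\}$ & & $n*t,\ n*t'$ & $n*(\text{a side in }t')$\\
third input of a gate & & $nwac,\ nace$ & $nae$\\
\hline
first input of a gate & $na'a$ & $na'au,\ ba'au,\ sba'a$ & $sba'$\\
second input of a gate & $nc'c$ & $nc'cu,\ bc'cu,\ sbc'c$ & $sbc'$\\
blocker at a variable & $ngc$ & $ngcu,\ nucu',\ nu'cg'$ & $ncg'$\\
\hline
end, for a gate & $sce$ & $sace,\ sabc$ & door $abc$\\
end, for a literal $\xi$ & $nbg$ & $nbgu$ & door $nbu$\\
end, for a literal $\neg\xi$ & $nbg'$ & $nbg'u'$ & door $nbu'$
\end{tabular}
\caption{The passages. Apart from the doors, passages are entered and left over
sides of patches, and no side is used twice.}
\label{t:passages}
\end{table}

It remains to choose $D$ so that consecutive passages can be connected by pairwise
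disjoint paths of tetrahedra, lying in the two layers outside the patches. For each
required connection, join the two relevant sides by a simple polygonal arc that
avoids the patches. We draw the arcs in general position and with polynomially many
bends, so that they meet only in transversal double points. Thicken each arc to a
narrow band whose ends are the two sides. Two bands overlap in a small
quadrilateral at each crossing. Cut each of these quadrilaterals by a diagonal,
triangulate the remaining pieces of the bands, and extend the result to a
triangulation $D$ of a large square.

Each band now contains a path of triangles from one end to the other. Two such paths
share triangles only at crossings. Each path has a triangle of its own before,
between and after its crossings. At each crossing, lift one path to the layer $n*D$
and the other to $s*D$. A path can change layers on any triangle $t$ of its own,
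because $n*t$ and $s*t$ are adjacent. In particular, it can start and end in the
layers prescribed by Table~\ref{t:passages}. In this way we obtain corridors of
which no two share a tetrahedron.

\subsection{Assembling the gadgets}

Starting from the template, we build in this order:
\begin{enumerate}[(1)]
\item the first stage of every variable gadget;
\item for $G=B_m,A_m,B_{m-1},A_{m-1},\dots,B_1,A_1$, first the wire of $G$ and then
the gadget of $G$;
\item the wires of all literals;
\item the second stage of every variable gadget.
\end{enumerate}
With this order, each corridor is present when its wire is to be built. To apply
Lemma~\ref{l:wire}, we must check that its initial pair is not an edge. For a start
patch, this pair is the unused diagonal. It is not an edge of $D$, since the patch
is convex. The only edges between vertices of the template that we ever add are
such diagonals, each by its own wire. For a third input, the pair is $w,e$. It is
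not an edge by (W1), and neither the gate gadget nor another wire creates it.

Every step is a simplicial expansion, except for gluing the plugs. Let $W_\phi$
consist of $ns*D$, the supports of all these expansions, and the plugs. Gluing two
thin $4$-balls along a boundary tetrahedron gives a thin ball. Together with
Lemma~\ref{l:thin}, this shows that $W_\phi$ is a thin ball. Its boundary $S_\phi$
is the simplicial $3$-sphere that we have built. Both can be computed in polynomial
time.

The body of every wire, the panel $P$ of every gate, every set $Z_\xi$ and every
outer tetrahedron are never modified after they appear. So they all belong to
$S_\phi$.

\section{Satisfiable implies reducible}
\label{s:sat}

\begin{proposition}
\label{p:sat}
If $\phi$ is satisfiable, then $S_\phi$ reduces to the template without any change
to the outer tetrahedra, and further to the boundary of a facet of $W_\phi$. All the
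moves are simplicial, and their supports are facets of $W_\phi$.
\end{proposition}

\begin{proof}
Fix a satisfying assignment. By Lemma~\ref{l:simplicial}, it is enough to give
generalized reductions, so we need not check that the faces we create are new. Once
the head of a wire has been restored, we can undo the expansions that built the
wire and get its corridor back. We call this \emph{removing} the wire.

\smallskip\noindent{\bf Step 1, true literals:}
Consider a variable $\xi$. The two cases are symmetric, so assume that $\xi$ is
true. Undo the $2$--$3$ move that created $wy$. This restores $\rho$ and the head of
the wire of $\xi$. Remove this wire. Do the same for every variable.

\smallskip\noindent{\bf Step 2, true gates:}
Go through the true gates in the order $A_1,B_1,\dots,A_m,B_m$. When we come to a
gate, the wires of its true inputs have been removed. These include its third
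input, if there is one, and by symmetry we may assume that they include its first
input. Put $Q'=Q\cup\{a'au\}$. Then $n*Q'$, $b*Q'$ and $nba'u$ are present. By
Lemma~\ref{l:sweep}, their union reduces to $nb*L$, where $L$ is the path
$a',a,w,c,u$.

The edge $nw$ now lies in exactly the three tetrahedra $nwab$, $nwbc$ and $nwac$.
The $3$--$2$ move on it restores $nabc$ and the head of the wire of the gate. Remove
this wire. We have not affected the wire of the second input, which may still be
present. As $B_m$ is true, the blocker is removed in this step.

\smallskip\noindent{\bf Step 3, variable gadgets and false literals:}
Consider again a variable $\xi$, say a true one. The tetrahedra of $n*E$ and $b*E$
are present, and so is $nbgu$. The link of $gu$ is the cycle $n,b,c$. The $3$--$2$
move on $gu$ creates $nbgc$ and $nbcu$. Now the link of $cu$ is the cycle $n,b,u'$.
The $3$--$2$ move on $cu$ creates $nbcu'$ and $\tau=nbuu'$.

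The new tetrahedron $\tau$ is glued to $\rho$ along $nbu$, and to $Z_\xi$ along
$nuu'$ and $buu'$. So the ball $\Sigma_\xi\setminus\{\rho'\}$ is present. By
Lemma~\ref{l:plug}(ii), it reduces to a single tetrahedron $nbu'y$. Now $y$ lies
only in this tetrahedron and in the three tetrahedra around $w'y$. The $4$--$1$ move
at $y$ creates $nbu'w'$, the head of the wire of $\neg\xi$. Remove this wire.
Finally, $u'$ lies only in $nbcu'$, $nbg'u'$, $nu'cg'$ and $bu'cg'$. The $4$--$1$
move at $u'$ restores $nbcg'$.

\smallskip\noindent{\bf Step 4, remaining gates:}
The false gates are among the $A_j$, and the wires of their inputs are now gone.
Treat these gates as in Step~2. At this point all wires have been removed. What
remains of each gate gadget is the vertex $u$, subdividing $nbc'c$ or $nba'a$.
Delete it by a $4$--$1$ move. We have reached the template.

\smallskip\noindent{\bf Step 5, the template:}
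Let $f$ be an edge of $\partial D$. By Lemma~\ref{l:sweep}, the template without
$ns*f$ arises from one tetrahedron by sweeping $D$ from $f$. Undo all of these
expansions except the first. What remains is the boundary of a facet of $ns*D$.

\smallskip
The support of each move above is a facet of $ns*D$, a facet of a plug, or the
support of an expansion used in Section~\ref{s:construction}. For instance, the
$4$--$1$ move at $y$ has the same support as the $2$--$3$ move that created $w'y$.
\end{proof}

\section{Reducible implies satisfiable}
\label{s:unsat}

We prove the converse in a stronger form, which we also need for
Theorem~\ref{t:gap}.

\begin{proposition}
\label{p:unsat}
Let $T$ be a closed connected simplicial $3$-manifold that is either $S_\phi$, or
obtained from $S_\phi$ by connected sums at outer tetrahedra. Assume that there is a
sequence of generalized moves from $T$ to a simplicial complex such that no
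expansion involves a vertex of $S_\phi$, and at most five vertices of $S_\phi$
survive to the end. Then $\phi$ is satisfiable.
\end{proposition}

Fix such a sequence. By Lemma~\ref{l:simplicial}, the faces spanned by vertices of
$S_\phi$ form a simplicial complex at every stage. We may therefore name them by
their vertices. They are deleted only by reductions, and no new edge ever appears at
a vertex of $S_\phi$.

For a set $X$ of tetrahedra of $S_\phi$, let $\tm(X)$ be the number of the first
move that deletes a member of $X$, or $\infty$ if there is no such move. For a wire
$Y$, we write $\tm(Y)$ for the time of its body. Observation~\ref{o:secured} gives
two facts. The move at $\tm(X)$ deletes an edge of $X$ that $X$ does not secure. An
edge secured by $X$ can be deleted only strictly after $\tm(X)$.

\begin{claim}
\label{c:wire}
Let $Y$ be a wire with anchor $w$ and $\tm(Y)<\infty$. Then every edge at $w$ that
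is not an edge of $Y$ is deleted before $\tm(Y)$.
\end{claim}

\begin{proof}
Consider the triangulation just before the move at $\tm(Y)$. It contains the body,
and the move deletes the tip. So the tip lies only in the three triangles given by
(W2), and any two of them lie in a common tetrahedron. Hence the head is present.
The link of $w$ then contains the $2$-sphere that is the link of $w$ in $Y$, and so
it equals this sphere.
\end{proof}

\begin{claim}
\label{c:gate}
Let $Y$ be the wire of a gate, and let $Y_1$, $Y_2$ and possibly $Y_3$ be the wires
of its inputs. If $\tm(Y)<\infty$, then $\min(\tm(Y_1),\tm(Y_2))<\tm(Y)$. If there
is a third input, then also $\tm(Y_3)<\tm(Y)$.
\end{claim}

\begin{proof}
We use the notation of Subsection~\ref{ss:gate}. By Claim~\ref{c:wire}, the edge
$nw$ is deleted before $\tm(Y)$. The corridor of $Y_3$ contains $nwac$, so the body
of $Y_3$ secures $nw$. This gives $\tm(Y_3)<\tm(Y)$.

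The edge $nw$ is also an edge of the panel $P$, so $\tm(P)<\tm(Y)$. By (P1), the
move at $\tm(P)$ deletes one of $aw$, $cw$, $au$, $cu$. Just before this move, both
$P$ and the body of $Y$ are present. By (W2), the edge $aw$ lies in at least three
triangles of this body. It also lies in the triangle $naw$ of $P$, which is not one
of them by (W1). Thus $aw$ is not deleted, and for the same reason neither is $cw$.
So the move deletes $au$ or $cu$. These edges are secured by the bodies of $Y_1$ and
$Y_2$, respectively; see Table~\ref{t:passages}. Therefore $\tm(Y_1)<\tm(P)$ or
$\tm(Y_2)<\tm(P)$.
\end{proof}

Let $t^*$ be the time of the blocker. For each variable $\xi$ we have
$\tm(Z_\xi)<\infty$, because $Z_\xi$ has more than five vertices.

\begin{claim}
\label{c:variable}
For each variable $\xi$ we have $t^*<\tm(Z_\xi)$. If the wires of $\xi$ and
$\neg\xi$ both have time less than $\tm(Z_\xi)$, then the whole triangulation just
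before the move at $\tm(Z_\xi)$ equals $\Sigma_\xi$.
\end{claim}

\begin{proof}
We use the notation of Subsection~\ref{ss:variable}. By Lemma~\ref{l:plug}(i), the
move at $\tm(Z_\xi)$ deletes $uu'$. The corridor of the blocker contains $nucu'$, so
its body secures $uu'$. This gives the first statement.

Let $T'$ be the triangulation just before this move. It contains $Z_\xi$, and $uu'$
lies only in the three triangles given by Lemma~\ref{l:plug}(i). Consequently, $T'$
contains $\tau=nbuu'$ and does not contain the triangle $uu'y$.

In $T$, the neighbors of $y$ are $w$, $w'$, and its neighbors in $\Sigma_\xi$. By
the assumption and Claim~\ref{c:wire}, the edges $wy$ and $w'y$ are not in $T'$. The
link of $y$ in $Z_\xi$ is its link in $\Sigma_\xi$ without the triangles $nbu$ and
$nbu'$. It is thus a disk bounded by the cycle $n,u,b,u'$, and it contains all
neighbors of $y$ in $T'$. The rest of the link of $y$ in $T'$ is therefore a disk
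with the same boundary and no interior vertex. It consists of two triangles that
share either $uu'$ or $nb$. The first option would give the triangle $uu'y$. So the
second one holds, and $T'$ contains $\rho$ and $\rho'$.

Hence $T'$ contains the closed $3$-manifold $\Sigma_\xi$. As $T'$ is a connected
$3$-manifold, $T'=\Sigma_\xi$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:unsat}]
By Claim~\ref{c:variable}, $t^*<\infty$. Let $\Lambda$ be the set of literals whose
wires have time less than $t^*$. Apply Claim~\ref{c:gate} to
$B_m,B_{m-1},\dots,B_1$ in turn. We find that the wire of every $B_j$ has time at
most $t^*$. By the same claim, applied to $B_j$ and if necessary to $A_j$, the set
$\Lambda$ contains a literal of $\kappa_j$.

Suppose that $\Lambda$ contains both $\xi$ and $\neg\xi$. By
Claim~\ref{c:variable}, the triangulation just before the move at $\tm(Z_\xi)$ is
$\Sigma_\xi$. It does not contain $Z_{\zeta}$ for any other variable $\zeta$, so
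$\tm(Z_{\zeta})<\tm(Z_\xi)$ for all $\zeta\neq\xi$. This can hold for at most one
variable $\xi$.

Recall that $\phi$ consists of two copies of one formula on disjoint sets of
variables. On at least one copy, $\Lambda$ contains no complementary pair. Since
$\Lambda$ meets every clause, this copy is satisfiable. Hence so is $\phi$.
\end{proof}

\section{Hardness in all dimensions}
\label{s:dimensions}

The following simple fact (compare~\cite{bagchi-datta}) brings us back from higher
dimensions to dimension $3$.

\begin{lemma}
\label{l:link}
Let $d\geq4$. If a simplicial $d$-sphere $S$ reduces to $\partial\Delta^{d+1}$, then
the link of each vertex $v$ of $S$ reduces to $\partial\Delta^{d}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:simplicial}, $S$ arises from $\partial\Delta^{d+1}$ by simplicial
expansions. When $v$ first appears, its link is $\partial\Delta^d$. A later
expansion $(\alpha,\beta)$ that involves $v$ changes the link by the expansion
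$(\alpha\setminus\{v\},\beta\setminus\{v\})$. The other expansions do not change it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $\delta$ be a simplex with $d-3$ new vertices, empty if $d=3$. Put
$S^d_\phi=\partial(\delta*W_\phi)$. This is a simplicial $d$-sphere, computable in
polynomial time, in which the link of $\delta$ is $S_\phi$. We claim that it reduces
to $\partial\Delta^{d+1}$ if and only if $\phi$ is satisfiable.

If it does, then $S_\phi$ reduces to $\partial\Delta^4$ by $d-3$ applications of
Lemma~\ref{l:link}. Hence $\phi$ is satisfiable by Proposition~\ref{p:unsat}.

Conversely, let $\phi$ be satisfiable. Reverse the moves of
Proposition~\ref{p:sat}. We obtain simplicial expansions $(\alpha_i,\beta_i)$ that
lead from the boundary of a facet of $W_\phi$ to $S_\phi$. By Lemma~\ref{l:thin},
this facet and the supports of the expansions form a ball $W'\subseteq W_\phi$ with
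boundary $S_\phi$. The sum of $W'$ and $W_\phi$ modulo $2$ is a $4$-cycle in a
$4$-ball, so $W'=W_\phi$. Now join each of the intermediate balls with $\delta$.
The boundaries of these joins change by the expansions
$(\delta\cup\alpha_i,\beta_i)$, which lead from $\partial\Delta^{d+1}$ to
$S^d_\phi$. This proves the claim.

Thus the problem in (i) is NP-hard. It is in NP, because a sequence of reductions
has polynomial length by Observation~\ref{o:count}. For (ii), take
$k=\mu(S^d_\phi)-\mu(\partial\Delta^{d+1})$. By Observation~\ref{o:count} and
Lemma~\ref{l:simplicial}, either version of the distance is at most $k$ if and only
if $S^d_\phi$ reduces to $\partial\Delta^{d+1}$.
\end{proof}

\section{Hardness of approximation for $3$-manifolds}
\label{s:gap}

We amplify the gap by taking many copies, as Bauer and Rathod~\cite{bauer-rathod}
did for Morse matchings.

\begin{proof}[Proof of Theorem~\ref{t:gap}]
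We may assume that $\varepsilon<1$. Let $N_\phi$ be the number of tetrahedra of
$S_\phi$, and take $K=N_\phi^{\lceil 2/\varepsilon\rceil}$ copies of $S_\phi$. Fix
disjoint edges $f,f'$ of $\partial D$. Form the connected sum of $T_0$ and the
copies in a chain. The tetrahedron $ns*f$ of the first copy is matched with a
tetrahedron of $T_0$. The tetrahedron $ns*f$ of each later copy is matched with the
tetrahedron $ns*f'$ of the preceding copy, so that $ns$ goes to $f'$ and $f$ goes to
$ns$. The result is a simplicial triangulation $T$ of $M$ of polynomial size. Each
of its vertices belongs to at most three copies.

Assume that $\phi$ is satisfiable. By Proposition~\ref{p:sat}, we can reduce every
copy to its template. By Lemma~\ref{l:sweep}, the template without $ns*f$ reduces to
a single tetrahedron. Applying this from the last copy to the first, we arrive at
$T_0$. All moves are simplicial by Lemma~\ref{l:simplicial}. So (a) holds.

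Assume that $\phi$ is not satisfiable, and consider a sequence of generalized moves
from $T$ to $T_0$ with $j$ expansions. By Proposition~\ref{p:unsat}, every copy has
a vertex that is involved in an expansion or survives to the end. There are at most
$5j+f_0(T_0)$ such vertices. Hence
\[
j\geq \frac{K-3f_0(T_0)}{15}.
\]
On the other hand, $T$ has $N\leq 2K^{1+\varepsilon/2}$ tetrahedra once $N_\phi$ is
large, and then $N^{1-\varepsilon}\leq 2K^{1-\varepsilon/2}$. Thus
$j\geq N^{1-\varepsilon}$ whenever $N_\phi$ exceeds a constant depending only on
$\varepsilon$ and $T_0$. We can ensure this by repeating clauses. So (b) holds.

By Observation~\ref{o:count}, both versions of the distance equal $\mu(T)-\mu(T_0)$
in case (a), and exceed this number by at least $2N^{1-\varepsilon}$ in case (b).
This gives the last statement of the theorem.
\end{proof}

\end{document}
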